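\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sm}[1]{\mathcal{S}(#1)}
\newcommand{\se}[1]{\mathcal{E}(\mathcal{S}(#1))}
\newcommand{\en}[1]{\mathcal{E}(#1)}
\newcommand{\tn}[1]{\lVert #1\rVert_{*}}
\newcommand{\Odd}{\operatorname{Odd}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand*{\QEDB}{\hfill\ensuremath{\square}}
\title{\bf A Sharp Inverse Theorem for the Seidel\\ Energy of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Seidel energy of a graph of order $n$ is at least $2n-2$. We study the large graphs for which it is at most $2n-2+\gamma n$. For $T=\gamma^2/(\eps\delta)\ge1$, we show that such a graph has a set of $\exp(O(T^{1/3}))$ vertices whose neighborhoods generate, by symmetric differences, the neighborhoods of all but $\delta n$ vertices with at most $\eps n$ errors each. This bound is subexponential in $\gamma$, and it is best possible up to the constant in the exponent. We obtain the sharp bound also when the number of terms in the symmetric differences is limited. As a further consequence, the least Seidel energy of a graph of linear local minimum degree has order $n(\ln n)^{3/2}$.
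\end{abstract}

\section{Introduction and Terminology}

All graphs in this paper are finite and simple. We write $N(v)$ for the open neighborhood of a vertex $v$ of a graph $G$. For $X\subseteq V(G)$, the set of vertices with an odd number of neighbors in $X$ is denoted by $\Odd_G(X)$ or $\Odd(X)$. Thus $\Odd(X)$ is the symmetric difference of the sets $N(x)$, $x\in X$.

For a real matrix $M$, the \textit{trace norm} $\tn{M}$ is the sum of its singular values. The operator and Frobenius norms are $\lVert M\rVert$ and $\lVert M\rVert_F$, the row of index $v$ is $M_v$, and $\lvert z\rvert$ is the Euclidean length of a vector $z$. Let $G$ have order $n$ and adjacency matrix $A$, and let $J$ be the all-ones matrix. The \textit{energy} of $G$ is $\en{G}=\tn{A}$, its \textit{Seidel matrix} is $\sm{G}=J-I-2A$, and its \textit{Seidel energy} is $\se{G}=\tn{\sm{G}}$.

Haemers \cite{Ham} conjectured that $\se{G}\ge 2n-2$. Akbari, Einollahzadeh, Karkhaneei and Nematollahi \cite{AEKN} proved this, and showed that equality forces $G$ to be a Seidel switching of the complete or the empty graph. A shorter proof appears in \cite{EN}. Since $\tn{J-I}=2n-2$, their theorem and the triangle inequality give
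\begin{equation}\label{compare}
\en{G}\le \se{G}\le 2n-2+2\en{G}.
\end{equation}

The corresponding inverse problem asks for the structure of a graph whose Seidel energy exceeds the minimum by at most $\gamma n$. Similar problems for Boolean matrices were raised in \cite{HHH}. Balla, Hambardzumyan and Tomon \cite{BHT} proved that a Boolean matrix of bounded normalized trace norm has a constant submatrix of linear size. By \cite{BGHJN}, a Boolean matrix of bounded factorization norm is a signed sum of boundedly many blow-ups of identity matrices. To our knowledge, the bounds in these results are at least exponential in the norm. Here we give an approximate description of subexponential size and determine how small it can be.

Call $U\subseteq V(G)$ an \textit{$(\eps,\delta,k)$-spanning set} if, for all but at most $\delta n$ vertices $v$, there is $X\subseteq U$ with
\begin{equation*}
\lvert X\rvert\le k\qquad\text{and}\qquad \lvert N(v)\,\triangle\,\Odd(X)\rvert\le\eps n.
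\end{equation*}
For $T\ge1$ and a positive integer $k$, put
\begin{equation*}
\Phi(T,k)=\frac{T}{\ln^2(2k)}+T^{1/3}.
\end{equation*}
Our main results are the following three theorems.

\begin{theorem}\label{upper}
There is an absolute constant $K$ with the following property. Let $\gamma>0$ and $\eps,\delta\in(0,1]$ satisfy $T:=\gamma^2/(\eps\delta)\ge1$, let $k\ge1$, and let $n$ be sufficiently large in terms of $\gamma,\eps,\delta$. Then every graph $G$ of order $n$ with $\se{G}\le 2n-2+\gamma n$ has an $(\eps,\delta,k)$-spanning set of size at most $\exp(K\Phi(T,k))$.
\end{theorem}

\begin{theorem}\label{lower}
There is an absolute constant $c>0$ with the following property. Let $\gamma>0$ and $\eps,\delta\in(0,c]$ satisfy $T:=\gamma^2/(\eps\delta)\ge1/c$, let $k\ge1$, and let $n$ be sufficiently large in terms of $\gamma,\eps,\delta$. Then some graph $G$ of order $n$ with $\se{G}\le 2n-2+\gamma n$ has no $(\eps,\delta,k)$-spanning set of size at most $\exp(c\,\Phi(T,k))$.
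\end{theorem}

\begin{theorem}\label{extremal}
Let $n\ge16$, $2\le k\le n$ and $\eps>0$. If a graph $G$ of order $n$ satisfies
\begin{equation}\label{indep}
\lvert\Odd(X)\rvert\ge\eps n\qquad\text{whenever } 1\le\lvert X\rvert\le k,
\end{equation}
then $\se{G}\ge\frac{1}{640}\,n\ln k\,\sqrt{\eps\ln n}$. Moreover, if $n$ is sufficiently large, $\eps\le1/320$ and $k\ln(en/k)\le\eps n$, then the least Seidel energy of such a graph is
\begin{equation*}
\Theta\big(n+n\ln k\,\sqrt{\eps\ln n}\big),
\end{equation*}
with absolute implied constants.
\end{theorem}

For $k=1$, Theorem \ref{upper} says that almost all vertices fall into $\exp(O(T))$ classes of near twins. This case is essentially Sudakov's minoration (see \cite{LT}). The new feature is that the logarithm of the bound falls like $1/\ln^2(2k)$ until it reaches $T^{1/3}$, and by Theorem \ref{lower} it falls no further. In particular, graphs of small Seidel energy are close to graphs of subexponential rank-width (Corollary \ref{rank}). Our description is approximate, so it does not improve the exact decompositions of \cite{BGHJN}. Also, Theorem \ref{lower} concerns spanning by neighborhoods, and we do not know the optimal bounds in Corollary \ref{rank}.

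As in \cite{AEKN}, the starting point is an integral formula which Kleme\v s \cite{kle} applied to the sharp Littlewood Conjecture. It is also used in Alsalem's recent proof of that conjecture for sets of integers \cite{Als}. Since $\int_0^\infty\ln(1+t)t^{-3/2}dt=2\pi$, every positive semidefinite matrix $\Sigma$ satisfies
\begin{equation}\label{integral}
\tr\Sigma^{1/2}=\frac{1}{2\pi}\int_0^\infty\ln\det(I+t\Sigma)\,t^{-3/2}\,dt.
\end{equation}
In \cite{AEKN,kle} the determinant is bounded through the parity of minors. We bound it by packing the sums of $s$ rows in an ellipsoid, with $s$ depending on $t$. For a single $s$, this is a version of the variance argument of Erd\H os and Moser for distinct subset sums (see \cite[Section 4.6]{AS}). Our examples contain one layer for each order of magnitude of $\lvert X\rvert$, an idea taken from the encoding circuits of G\'al, Hansen, Kouck\'y, Pudl\'ak and Viola \cite{GHKPV}.

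\section{Main Theorems}

In this section we prove Theorems \ref{upper}, \ref{lower} and \ref{extremal}. We begin with a lower bound for the determinant in \eqref{integral}.

\begin{lemma}\label{packing}
Let $M$ be a real matrix with $N\ge16$ rows, and let $s$ be an integer with $1\le s\le\sqrt N$. Suppose that the sums of rows over any two distinct $s$-sets of indices are at distance at least $1$. Put $\Sigma=M^{\top}M/N$. Then, for every $t>0$,
\begin{equation*}
\ln\det(I+t\Sigma)\ge\min\Big\{\frac{t}{100s},\ \frac{s\ln N}{6}\Big\}.
\end{equation*}
\end{lemma}

\begin{proof}
Write $L=\ln\det(I+t\Sigma)$ and assume that $L\le t/(100s)$. We use coordinates in an orthonormal eigenbasis of $\Sigma$, with eigenvalues $\mu_1\ge\mu_2\ge\cdots$. Let $r$ be the number of indices with $t\mu_i\ge1$. Since $\ln(1+x)\ge\min\{x,1\}\ln2$ for $x\ge 0$, we have
\begin{equation}\label{split}
r+\sum_{i>r}t\mu_i\le\frac{L}{\ln2}\le\frac{0.015\,t}{s}.
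\end{equation}

Choose an $s$-set $X$ of indices uniformly at random, and let $z=z(X)$ be $\sum_{x\in X}M_x$ minus its expectation. The variance of a sum sampled without replacement is at most $s$ times the mean square of the population. Hence $\mathbb{E}z_i^2\le s\mu_i$ for all $i$. By Markov's inequality and \eqref{split}, at least half of the sets $X$ satisfy both
\begin{equation*}
\sum_{i\le r}\frac{z_i^2}{s\mu_i}\le4r\qquad\text{and}\qquad\sum_{i>r}z_i^2\le\frac1{16}.
\end{equation*}
Call these sets typical, and let $z'(X)=(z_1,\ldots,z_r)$. For distinct typical sets $X$ and $Y$, we have $\lvert z'(X)-z'(Y)\rvert^2\ge1-\frac14$.

\vskip 2mm
\noindent\textbf{Claim.} There are at most $e^{3L/2}$ typical sets.

\noindent If $r=0$, there is at most one. Otherwise put $\eta=2\sqrt{rs/t}$, so that $\eta<1/4$ by \eqref{split}. The balls of radius $\eta$ around the typical points $z'(X)$ are disjoint. Their centers lie in an ellipsoid with semi-axes $2\sqrt{rs\mu_i}=\eta\sqrt{t\mu_i}\ge\eta$, so the balls lie in the dilate of this ellipsoid by $2$. Comparing volumes, their number is at most
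\begin{equation*}
2^r\prod_{i\le r}\sqrt{t\mu_i}\le e^{L}e^{L/2},
\end{equation*}
which proves the claim.

Therefore $2e^{3L/2}\ge\binom Ns\ge N^{s/2}\ge2N^{s/4}$, and so $L\ge(s\ln N)/6$.
\end{proof}

Each order of magnitude of $s$ now makes the same contribution to \eqref{integral}.

\begin{lemma}\label{tracebound}
Let $M$ be a real matrix with $N\ge16$ rows, let $\rho>0$, and let $p$ be an integer with $1\le p\le\sqrt N$. Suppose that for every $s\le p$, the sums of rows over any two distinct $s$-sets are at distance at least $\rho$. Then
\begin{equation*}
\tn{M}\ge\frac{\rho}{320}\sqrt{N\ln N}\,\ln(2p).
\end{equation*}
\end{lemma}

\begin{proof}
By scaling, assume that $\rho=1$. For $\ln N\le t\le4p^2\ln N$, put $u=\sqrt{t/\ln N}$ and $s=\min\{p,\lfloor u\rfloor\}$. Then $u/2\le s\le u$, and Lemma \ref{packing} gives
\begin{equation*}
\ln\det(I+t\Sigma)\ge\min\Big\{\frac{t}{100u},\frac{u\ln N}{12}\Big\}=\frac{\sqrt{t\ln N}}{100}.
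\end{equation*}
Hence, by Equation \eqref{integral},
\begin{equation*}
\frac{\tn{M}}{\sqrt N}=\tr\Sigma^{1/2}\ge\frac{\sqrt{\ln N}}{200\pi}\int_{\ln N}^{4p^2\ln N}\frac{dt}{t}=\frac{\sqrt{\ln N}\,\ln(2p)}{100\pi}.\qedhere
\end{equation*}
\end{proof}

The next lemma is the matrix form of Theorem \ref{upper}. It holds for real matrices of every size.

\begin{lemma}\label{span}
Let $k\ge1$, $T\ge1$ and $\rho,D>0$, and let $M$ be a real matrix with $\tn{M}^2\le T\rho^2D$. Then there is a set $U$ of at most $\exp(640^2\,\Phi(T,k))$ row indices with the following property. For all but at most $D$ indices $v$, there are a set $X\subseteq U$ with $\lvert X\rvert\le k$ and signs $c_x=\pm1$ such that
\begin{equation*}
\sum_{x\in X}c_x=1\qquad\text{and}\qquad\Big\lvert M_v-\sum_{x\in X}c_xM_x\Big\rvert\le\rho.
\end{equation*}
\end{lemma}

\begin{proof}
Let $N=\lceil\exp(640^2\,\Phi(T,k))\rceil$. Call a set of indices separated if, for every $s\le\lceil k/2\rceil$, the sums of rows over any two of its distinct $s$-subsets are at distance greater than $\rho$. Subsets of separated sets are separated.

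Let $W$ be a separated set of size $N$, and let $M_W$ be the submatrix formed by its rows. We apply Lemma \ref{tracebound} with $p=\min\{\lceil k/2\rceil,\lfloor\sqrt N\rfloor\}$. Since $2p\ge\min\{\sqrt{2k},\sqrt N\}$, the choice of $N$ gives
\begin{equation*}
\tn{M_W}\ge\frac{\rho}{640}\sqrt{N\ln N}\,\min\{\ln(2k),\ln N\}\ge\rho\sqrt{NT}.
\end{equation*}

Take a maximal family $W_1,\ldots,W_q$ of disjoint separated sets of size $N$. We claim that $qN\le D$, and we may assume that $q\ge1$. Choose matrices $Z_i$ with $\lVert Z_i\rVert\le1$ and $\tr(Z_i^{\top}M_{W_i})=\tn{M_{W_i}}$. Let $Z$ be equal to $Z_i/\sqrt q$ on the rows $W_i$, and zero on the other rows. Then $Z^{\top}Z=\frac1q\sum_iZ_i^{\top}Z_i$, so $\lVert Z\rVert\le1$. Thus
\begin{equation*}
\rho\sqrt{TD}\ge\tn{M}\ge\tr(Z^{\top}M)\ge\rho\sqrt{qNT},
\end{equation*}
as claimed.

Discard the indices in $W_1\cup\cdots\cup W_q$, and let $U$ be a maximal separated set of the remaining indices. Then $\lvert U\rvert\le N-1$. For $v\in U$, take $X=\{v\}$. For any other remaining index $v$, the set $U\cup\{v\}$ has two distinct subsets $Y,Y'$ of equal size at most $\lceil k/2\rceil$ whose sums are within distance $\rho$. After deleting their common elements, we may assume that they are disjoint. As $U$ is separated, one of them, say $Y$, contains $v$. Take $X=(Y\cup Y')\setminus\{v\}$, with $c_x=1$ on $Y'$ and $c_x=-1$ on $Y\setminus\{v\}$. Then $\lvert X\rvert\le2\lceil k/2\rceil-1\le k$, and the proof is complete.
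\end{proof}

To work with the excess over $2n-2$, we have to remove the part of the spectrum that accounts for the minimum. We use the following consequence of parity, which is the case $k=n-1$ of \cite[Lemma 4]{AEKN}: if $\lambda_1,\ldots,\lambda_n$ are the eigenvalues of a Seidel matrix of order $n\ge2$, then
\begin{equation}\label{parity}
\sum_{j=1}^n\ \prod_{i\ne j}\lambda_i^2\ge n(n-1).
\end{equation}

\begin{lemma}\label{stability}
Let $\gamma>0$, and let $n$ be sufficiently large in terms of $\gamma$. If $G$ has order $n$ and $\se{G}\le2n-2+\gamma n$, then
\begin{equation*}
\sm{G}=\pm yy^{\top}+B+F,\qquad\text{where } y\in\{\pm1\}^n,\quad\tn{B}\le220\gamma n,\quad\lVert F\rVert\le2.
\end{equation*}
\end{lemma}

\begin{proof}
Order the eigenvalues of $S=\sm{G}$ so that $\lvert\lambda_1\rvert\ge\cdots\ge\lvert\lambda_n\rvert$. Passing to the complement of $G$ if necessary, assume that $\lambda_1>0$. For $i\ge2$ put $b_i=\max\{\lvert\lambda_i\rvert-2,0\}$, and let $\beta=\sum_{i\ge2}b_i$. We first show that $\beta\le72\gamma n$.

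By \eqref{parity}, $\prod_{i<n}\lambda_i^2\ge n-1$. Since $\lambda_1\le n-1$, it follows that $\sum_{i=2}^{n-1}\ln\lvert\lambda_i\rvert\ge-\frac12\ln n$. For every $x>0$ we have $x\ge1+\ln x+\frac12\max\{x-2,0\}$. Summing this over $x=\lvert\lambda_2\rvert,\ldots,\lvert\lambda_{n-1}\rvert$ and using $\lvert\lambda_n\rvert\ge b_n/2$, we obtain
\begin{equation*}
\se{G}\ge\lambda_1+n-2-\tfrac12\ln n+\tfrac12\beta.
\end{equation*}
So, for large $n$,
\begin{equation}\label{top}
\lambda_1+\tfrac12\beta\le(1+2\gamma)n.
\end{equation}
If $\gamma\ge1$, this gives $\beta\le6\gamma n$. Suppose that $\gamma<1$, so that $\beta\le6n$. Since $b_i\le\min\{\lambda_1,\beta\}$, we have
\begin{equation*}
n(n-1)=\tr S^2\le\lambda_1^2+\sum_{i\ge2}(b_i+2)^2\le\lambda_1^2+\beta\min\{\lambda_1,\beta\}+28n.
\end{equation*}
In particular, $\max\{\lambda_1,\beta\}\ge n/2$ for large $n$. Note that $\lambda_1-\min\{\lambda_1,\beta\}+\beta/4\ge\max\{\lambda_1,\beta\}/4$. Squaring \eqref{top}, we get
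\begin{equation*}
(1+8\gamma)n^2\ge\lambda_1^2+\lambda_1\beta+\frac{\beta^2}{4}\ge n^2-29n+\frac{\beta n}{8}.
\end{equation*}
Hence $\beta\le64\gamma n+232\le72\gamma n$ for large $n$.

Let $u$ be a unit eigenvector for $\lambda_1$. Truncating the other eigenvalues to the interval $[-2,2]$ gives $S=\lambda_1uu^{\top}+B_0+F$, with $\tn{B_0}=\beta$ and $\lVert F\rVert\le2$. Choose $y\in\{\pm1\}^n$ with $y_iu_i\ge0$ for all $i$. Then $yy^{\top}$ is a $\pm1$ matrix nearest to $\lambda_1uu^{\top}$ in every entry. Since $S+I$ is a $\pm1$ matrix,
\begin{equation*}
\lVert yy^{\top}-\lambda_1uu^{\top}\rVert_F\le\lVert S+I-\lambda_1uu^{\top}\rVert_F\le\beta+3\sqrt n.
\end{equation*}
The matrix on the left has rank at most $2$. Therefore $B=B_0+\lambda_1uu^{\top}-yy^{\top}$ satisfies $\tn{B}\le\beta+\sqrt2(\beta+3\sqrt n)\le220\gamma n$ for large $n$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{upper}.}
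Take $y,B,F$ from Lemma \ref{stability}, and split $V(G)$ into two classes according to the sign of $y_v$. Apply Lemma \ref{span} to the rows of $B$ in each class, with $\rho=\sqrt{\eps n}$, $D=\delta n/2$ and $10^5T$ in place of $T$. This is allowed because $(220\gamma n)^2\le10^5T\rho^2D$. Let $U$ be the union of the two resulting sets. Since $\Phi(10^5T,k)\le10^5\,\Phi(T,k)$, we have $\lvert U\rvert\le\exp(K\Phi(T,k))$ for an absolute constant $K$. In particular, $\lvert U\rvert$ is bounded in terms of $T$.

For all but at most $\delta n$ vertices $v$, we obtain a set $X\subseteq U$ of size at most $k$ in the class of $v$, and a vector $w=e_v-\sum_{x\in X}c_xe_x$ with $\lvert w^{\top}B\rvert\le\sqrt{\eps n}$. Here the $e_x$ are the standard basis vectors. The entries of $w$ sum to zero, and $y$ is constant on its support. Hence $w^{\top}J=0$ and $w^{\top}y=0$. Since $2A=J-I-\sm{G}$, for large $n$ we have
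\begin{equation*}
\lvert w^{\top}A\rvert=\tfrac12\lvert w^{\top}(B+F+I)\rvert\le\tfrac12\sqrt{\eps n}+\tfrac32(\lvert U\rvert+1)\le\sqrt{\eps n}.
\end{equation*}
The vector $w^{\top}A$ has integer entries, and they are odd exactly on $N(v)\,\triangle\,\Odd(X)$. So this set has at most $\eps n$ elements. The proof is complete. \QEDB

\vskip 2mm
The \textit{cut-rank} of a partition of the vertices into two sets is the rank over $\mathbb{F}_2$ of the adjacency matrix between them. A bound on all cut-ranks is also a bound on the rank-width \cite{OS}.

\begin{corollary}\label{rank}
Let $0<\eps\le\min\{1,\gamma\}$. There is $R=\exp(O((\gamma/\eps)^{2/3}))$ such that the following hold.
\begin{enumerate}
\item[(i)] Every $m\times n$ integer matrix of trace norm at most $\gamma\sqrt{mn}$ differs in at most $\eps mn$ entries from an integer matrix of rank at most $R$.
\item[(ii)] For large $n$, every graph $G$ of order $n$ with $\se{G}\le2n-2+\gamma n$ differs in at most $\eps n^2$ pairs from a graph all of whose cut-ranks are at most $R$.
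\end{enumerate}
\end{corollary}

\begin{proof}
Put $T=4\gamma^2/\eps^2$, and take $k$ so large that $\Phi(T,k)\le2T^{1/3}$. For (i), apply Lemma \ref{span} with $\rho^2=\eps n/2$ and $D=\eps m/2$. Replace the exceptional rows by zero, and every other row by its approximation, which differs from it in at most $\rho^2$ entries.

For (ii), let $U$ be an $(\eps/2,\eps/2,k)$-spanning set given by Theorem \ref{upper}. In the same way, it yields a matrix $M$ over $\mathbb{F}_2$ of rank at most $\lvert U\rvert$ which differs from $A$ in at most $\eps n^2$ entries. Join distinct vertices $u$ and $v$ when $M_{uv}=M_{vu}=1$. The new graph differs from $G$ in at most $\eps n^2$ pairs. The matrix of each cut is a submatrix of the entrywise product of $M$ and $M^{\top}$, whose rank is at most $\lvert U\rvert^2$.
\end{proof}

We now construct the graphs needed for Theorems \ref{lower} and \ref{extremal}.

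\begin{lemma}\label{construction}
There are absolute constants $n_0$ and $K_1$ with the following property. Let $n\ge n_0$, $(\ln n)^{-3}\le\eps\le1/320$, $2\le k\le n$ and $k\ln(en/k)\le\eps n$. Then some graph $G$ of order $n$ satisfies \eqref{indep} and
\begin{equation*}
\en{G}\le K_1\,n\ln k\,\sqrt{\eps\ln n}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $\ell=\lceil\log_2k\rceil$ and $d=\lceil240\,\ell\ln n\rceil$. Let $h$ be the integer with
\begin{equation*}
40\eps n<d\,2^h\le80\eps n.
\end{equation*}
Since $d=O(\ln^2n)$, we have $h\ge1$ for large $n$. Put $L=\min\{\ell,h\}$.

Partition the vertices into sets $V_0,V_1,V_2$ of size at least $n/4$, with indices modulo $3$. In each of them choose $d$ disjoint sets of size $2^h$, called \textit{tracks}. This is possible because $80\eps\le1/4$. For $0\le j\le L$, partition each track into $2^j$ sets of equal size, called its \textit{cells of level $j$}.

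For every $a$, every $x\in V_a$ and every track in $V_{a+1}$, make the following independent choices. Choose a level, which is $0$ with probability $1/2$ and is each of $1,\ldots,L$ with probability $1/(2L)$. Let $x$ pick a uniformly random cell of that level in the track. Then toss a fair coin, and if it shows heads, join $x$ to all vertices of the cell. This defines $G$.

We first bound the energy, for every outcome. Fix a track and a level $j$, and let $r_C$ be the number of vertices which picked the cell $C$ of this level and tossed heads. The corresponding edges form disjoint complete bipartite graphs. By the Cauchy--Schwarz inequality, their total energy is
\begin{equation*}
2\sum_C\sqrt{r_C\,2^{h-j}}\le2\sqrt{2^hR_j},\qquad\text{where } R_j=\sum_Cr_C.
\end{equation*}
As $\sum_jR_j\le n$, the sum of these bounds over all levels is at most $2\sqrt{(L+1)2^hn}$. There are $3d$ tracks, so the triangle inequality gives
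\begin{equation*}
\en{G}\le6d\sqrt{(L+1)2^hn}\le6n\sqrt{80\,\eps\,d\,(L+1)}\le K_1\,n\ln k\,\sqrt{\eps\ln n}.
\end{equation*}

It remains to show that \eqref{indep} holds with positive probability. Fix $X$ with $1\le\lvert X\rvert\le k$, and choose $a$ with $s:=\lvert X\cap V_a\rvert\ge\lvert X\rvert/3$. Let $j\in\{0,\ldots,L\}$ be largest such that $j=0$ or $2^j\le s/(2L)$. If $j<L$, then $2^j>s/(4L)$. If $j=\ell$, then $2^j\ge s$. If $j=h$, then $d\,2^j>40\eps n$. In all cases,
\begin{equation}\label{cells}
d\,2^j\ge\min\{20\lvert X\rvert\ln n,\ 40\eps n\}.
\end{equation}

Consider the $d\,2^j$ cells of level $j$ in $V_{a+1}$. Call such a cell \textit{used} if some vertex of $X\cap V_a$ picks it, whatever its coin shows. Call it \textit{heavy} if at least half of it lies in $\Odd(X)$. Let $Z$ and $Y$ be the numbers of used and heavy cells, respectively.

For each used cell, single out the coin of the first vertex of $X\cap V_a$ which picked it, and condition on all the other choices. Reversing this coin complements $\Odd(X)$ inside the cell and does not change it elsewhere in $V_{a+1}$. So the used cells are heavy independently, each with probability at least $1/2$. Since $(1+e^{-1})/2<0.7$, we get $\mathbb{E}\,e^{-Y}\le\mathbb{E}\,0.7^{Z}$.

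Let $q$ be the probability that a given vertex of $V_a$ picks a given one of these cells. Then $q=1/2$ if $j=0$, and $q=1/(2L\,2^j)\ge1/s$ otherwise. In both cases $(1-q)^s\le1/2$. Hence $b$ given cells of one track are all unused with probability $(1-bq)^s\le(1-q)^{bs}\le2^{-b}$. The tracks are independent, so the bound $2^{-b}$ holds for any $b$ of the cells. Expanding the product below, we obtain
\begin{equation*}
\mathbb{E}\,0.7^{Z}=\mathbb{E}\prod_C\big(0.7+0.3\cdot\mathbf{1}_{\{C\text{ is unused}\}}\big)\le0.85^{\,d\,2^j}.
\end{equation*}
By Markov's inequality and \eqref{cells},
\begin{equation*}
\Pr\big(Y\le d\,2^j/20\big)\le\big(0.85\,e^{1/20}\big)^{d\,2^j}\le e^{-d\,2^j/10}\le n^{-2\lvert X\rvert}+e^{-4\eps n}.
\end{equation*}
Outside this event, $\lvert\Odd(X)\rvert\ge Y\,2^{h-j-1}>d\,2^h/40>\eps n$.

There are at most $n^i$ sets $X$ of size $i$, and at most $(en/k)^k\le e^{\eps n}$ sets $X$ in total. Therefore \eqref{indep} fails with probability at most $\sum_{i\ge1}n^{-i}+e^{-3\eps n}$, which is less than $1$ for large $n$.
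\end{proof}

The function $x\ln(en/x)$ increases on $(0,n]$, and $\ln(4000e)/4000<1/320$. So Lemma \ref{construction} applies with $\eps=1/320$ whenever $2\le k\le n/4000$ and $n$ is large.

\vskip 2mm
\noindent\textbf{Proof of Theorem \ref{lower}.}
Fix $c_1\in(0,\frac12]$ with $78K_1\sqrt{2c_1}\le\frac12$. Write $\Phi=\Phi(T,k)$, and put
\begin{equation*}
m=\lfloor e^{c_1\Phi}\rfloor,\qquad k_1=\min\{k+1,\lfloor m/4000\rfloor\}.
\end{equation*}
Since $\Phi\ge c^{-1/3}$, we can choose the absolute constant $c\le1/503$ so small that $m$ is large and $e^{c\Phi}+1\le\lfloor m/4000\rfloor$. We claim that
\begin{equation}\label{choice}
\ln k_1\,\sqrt{\ln m}\le\sqrt{2c_1T}.
\end{equation}
If $T/\ln^2(2k)\ge T^{1/3}$, this follows from $\ln m\le2c_1T/\ln^2(2k)$ and $k_1\le2k$. Otherwise it follows from $\ln k_1\le\ln m\le2c_1T^{1/3}$.

By Lemma \ref{construction} and \eqref{choice}, there is a graph $H$ of order $m$ with $\en{H}\le K_1m\sqrt{2c_1T}$ such that $\lvert\Odd_H(Y)\rvert\ge m/320$ whenever $1\le\lvert Y\rvert\le k_1$. Put $a=\lceil2\delta n/m\rceil$ and $b=\lceil400\eps n/m\rceil$. For large $n$ we have $am\le3\delta n$ and $bm\le500\eps n$, so $am+bm\le n$. Take disjoint copies $P$ and $Q$ of $V(H)\times\{1,\ldots,a\}$ and $V(H)\times\{1,\ldots,b\}$. Join $(u,i)\in P$ to $(w,j)\in Q$ when $uw\in E(H)$, and add isolated vertices to obtain a graph $G$ of order $n$. Then
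\begin{equation*}
\en{G}=2\sqrt{ab}\,\en{H}\le78K_1\sqrt{2c_1\,\eps\delta T}\;n\le\frac{\gamma n}{2}.
\end{equation*}
So $\se{G}\le2n-2+\gamma n$, by \eqref{compare}.

Let $U\subseteq V(G)$ have size at most $e^{c\Phi}$. There are at least $a(m-\lvert U\rvert)>\delta n$ vertices $v=(u,i)\in P$ such that $u$ is not the first coordinate of a vertex of $U\cap P$. Take such a vertex $v$ and any $X\subseteq U$ with $\lvert X\rvert\le k$. Let $Y$ consist of $u$ and the vertices of $H$ which occur an odd number of times as first coordinates in $X\cap P$. Then $1\le\lvert Y\rvert\le k_1$, and
\begin{equation*}
\big(N(v)\,\triangle\,\Odd_G(X)\big)\cap Q=\Odd_H(Y)\times\{1,\ldots,b\}.
\end{equation*}
This set has at least $bm/320>\eps n$ elements. Hence $U$ is not an $(\eps,\delta,k)$-spanning set. The proof is complete. \QEDB

\vskip 2mm
\noindent\textbf{Proof of Theorem \ref{extremal}.}
Suppose that $G$ satisfies \eqref{indep}. Put $p=\min\{\lfloor k/2\rfloor,\lfloor\sqrt n\rfloor\}$, so that $2p\ge\sqrt k$. If $X$ and $Y$ are distinct sets of at most $p$ vertices, then the integer vector $\sum_{x\in X}A_x-\sum_{y\in Y}A_y$ is odd on $\Odd(X\triangle Y)$. Its length is therefore at least $\sqrt{\eps n}$. By \eqref{compare} and Lemma \ref{tracebound},
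\begin{equation*}
\se{G}\ge\en{G}\ge\frac{\sqrt{\eps n}}{320}\sqrt{n\ln n}\,\ln(2p)\ge\frac{n\ln k\,\sqrt{\eps\ln n}}{640}.
\end{equation*}
Together with $\se{G}\ge2n-2$, this proves both lower bounds.

For the upper bound, apply Lemma \ref{construction} with $\max\{\eps,(\ln n)^{-3}\}$ in place of $\eps$. The resulting graph satisfies \eqref{indep} and has energy at most $K_1(n+n\ln k\,\sqrt{\eps\ln n})$. Now \eqref{compare} completes the proof. \QEDB

\vskip 2mm
The \textit{local minimum degree} of a graph is the least degree which can be reached from it by local complementations. It equals the minimum of $\lvert X\cup\Odd(X)\rvert-1$ over nonempty sets $X$ (see \cite{JMP}). We end with the resulting bounds for this parameter and for linear codes.

\begin{corollary}
\begin{enumerate}
\item[(i)] For fixed $\alpha\in(0,1/5000]$ and $n\to\infty$, the least Seidel energy of a graph of order $n$ and local minimum degree at least $\alpha n$ is $\Theta(n(\ln n)^{3/2})$.
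\item[(ii)] Every $(0,1)$ generator matrix of a binary code of dimension $N\ge16$ and minimum distance $D$ has trace norm at least $\frac{1}{640}\sqrt{ND}\,(\ln N)^{3/2}$. This is attained, up to an absolute factor, by codes whose rate and relative distance are bounded away from zero.
\end{enumerate}
\end{corollary}

\begin{proof}
A graph as in (i) satisfies \eqref{indep} with $\eps=\alpha/2$ and $k=\lfloor\alpha n/2\rfloor$, so Theorem \ref{extremal} gives the lower bound. The lower bound in (ii) is Lemma \ref{tracebound} with $\rho=\sqrt D$ and $p=\lfloor\sqrt N\rfloor$.

For the upper bounds, take the graph of Lemma \ref{construction} with $\eps=1/320$ and $k=\lfloor n/4000\rfloor$. Its energy and Seidel energy are $O(n(\ln n)^{3/2})$, and its local minimum degree exceeds $n/4000-1$. Any $k$ rows of its adjacency matrix generate a code of dimension $k$ and minimum distance at least $n/320$, and they form a matrix of trace norm at most $\en{G}$.
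\end{proof}

\end{document}
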